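\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, url}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theorem}{Theorem}

\numberwithin{prop}{section}

\title[Long living resonances from Bessel recurrences]{Long living resonances of a cone with a cusp, from Bessel recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datchev, Kang, and Kessler showed that a cone joined to a hyperbolic cusp has infinitely many resonances approaching a horizontal line, even when its geodesic flow is nontrapping. We give a short proof of their theorem. Recurrence relations for the modified Bessel function put the resonance condition in the form $K_{\nu+j} = cK_\nu$, where $c$ tends to a nonzero constant and $j$ is the order of the first derivative of the metric which jumps. Leading order asymptotics and Rouch\'e's theorem suffice to solve this equation.
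\end{abstract}

\maketitle

\addtocounter{section}{1}
\thispagestyle{empty}

Fix real numbers $a<0<b$, and join a flat conic end to a hyperbolic cusp by putting
\[
X = \mathbb{R} \times S^1, \qquad g= dr^2 + f(r)^2 d\theta^2,
\qquad
f(r) =
\begin{cases}
1 +ar, & r \leq 0, \\
e^{-br}, & r > 0.
\end{cases}
\]
Denote by $j$ the order of the first derivative of $f$ which jumps at $r=0$. Thus $j=1$ when $a+b \ne 0$, and $j=2$ when $a+b=0$.

Write $\Delta_g \ge 0$ for the Laplacian. A \textit{resonance} is a pole in $\{\im \lambda \le 0,\ \re \lambda > b/2\}$ of the integral kernel of $(\Delta_g - \lambda^2)^{-1}$, continued from $\{\im \lambda>0\}$. As in \cite{dkk}, the continuation is carried out on each Fourier mode in $\theta$. Our purpose is to give a simpler proof of the main result of that paper.

\begin{theorem}[Datchev, Kang, and Kessler \cite{dkk}]
There are distinct resonances $\lambda_k$, $k \ge k_0$, of $(X,g)$ such that
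\begin{equation}\label{e:main}
\begin{split}
\re \lambda_k &= \pi b \frac{k}{\log k} \left( 1 + O\left( \frac{\log \log k}{\log k} \right) \right), \\
\im \lambda_k &= -\frac{bj}{2} + O\left( \frac{1}{\log k} \right).
\end{split}
\end{equation}
\end{theorem}

When $j=2$ the geodesic flow is nontrapping \cite[Lemma 2.1]{dkk}, so one would not expect the decay rates $|\im \lambda_k|$ to stay bounded. Indeed, Datchev \cite{da} obtained arbitrarily wide resonance free strips for a class of smooth nontrapping manifolds with cusps. For compactly supported potentials in one dimension a jump in a derivative also produces resonances, but by work of Regge \cite{regge} and Zworski \cite{z87} these follow logarithmic curves.

The only earlier proof of the Theorem that we know is the original one. It matches the logarithmic derivatives at $r=0$ of a Hankel function and of the modified Bessel function $K_\nu$. The second of these is expanded with four remainder terms, whose cancellation must be followed to second order when $j=2$. The resulting equation is solved using the complex Lambert $W$ function, its asymptotics, and a theorem of Olver on transcendental equations. From \cite{dkk} we keep the separation of variables, the use of the standard expansions listed in Appendix \ref{s:app}, and the idea of shifting $\nu$ by $j/2$. None of the results of \cite{dkk} is used.

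The new step is to apply the recurrence relations for $K_\nu$ \textit{before} estimating anything on the cusp. They show that the resonances of the $m$th Fourier mode solve
\begin{equation}\label{e:idea}
K_{\nu+j}(m/b) = c(\lambda)\, K_\nu(m/b), \qquad \nu \sim -i\lambda/b,
\end{equation}
where $c(\lambda)$ has a finite nonzero limit. No derivative of $K_\nu$ remains, and the cancellation for $j=2$ is built into an exact identity, so leading order asymptotics in $\nu$ are enough. The equation also explains the decay rate. Since $K_\nu = K_{-\nu}$, the two Bessel functions in \eqref{e:idea} are complex conjugates when $\re \nu = -j/2$, and this line corresponds asymptotically to $\im \lambda = -bj/2$. We find the solutions near it by comparison with a linear function, using Rouch\'e's theorem in the standard way.

Combinations of two Bessel functions with shifted orders go back to P\'olya \cite{p}, who proved that a sum of the form $K_{h+i\tau}(z) + K_{h-i\tau}(z)$, his model for the Riemann $\xi$ function, has only real zeros $\tau$. The growth rate $k/\log k$ is familiar from the zeros of a single $K_\nu(z)$ as a function of $\nu$: see Magnus and Kotin \cite{mk}, Lagarias \cite{l}, and Krynytskyi and Rovenchak \cite{kr}.

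The Theorem is proved in \S\ref{s:2}. In \S\ref{s:3}, which is not needed for the proof, we read off the next term of $\im \lambda_k$ and recover the description in \cite[Proposition 2.3]{dkk} of all the large resonances of one mode in a sector.

\section{Proof of Theorem}\label{s:2}

Fix an integer $m \ge 1$ (for the Theorem, $m=1$ will do), and put
\[
z = m/b, \qquad \mu = m/|a|, \qquad \sigma = -i\lambda, \qquad b^2\nu^2 = \sigma^2 + b^2/4.
\]
On the mode $e^{im\theta}$ the Laplacian reduces to
\[
P(m) = -f^{-1}\partial_r f \partial_r + m^2 f^{-2}.
\]
For $\re \lambda>0$, let $u_-$ and $u_+$ be the $C^1$ solutions on $\mathbb R$ of $(P(m) - \lambda^2)u = 0$ such that
\[
u_-(r) = K_\mu\big(\sigma(1+ar)/|a|\big) \ \text{ for } r \le 0, \qquad
u_+(r) = e^{br/2} K_\nu(ze^{br}) \ \text{ for } r \ge 0.
\]
That these formulas give solutions follows from Bessel's equation \eqref{e:ode}. Both are holomorphic in $\re \lambda>0$, because $\arg \sigma \in (-\pi,0)$ and because $K_\nu$ is an even entire function of $\nu$. Hence so is the Wronskian
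\[
W(\lambda) = f\,(u_-'u_+ - u_-u_+'),
\]
which does not depend on $r$.

\begin{lem}\label{l:poles}
Every zero of $W$ with $\re \lambda > b/2$ is a resonance.
\end{lem}

\begin{proof}
Suppose first that $\re \lambda>0$ and $\im \lambda>0$. By \eqref{e:large}, $u_\pm$ and $u_\pm'$ decay at least exponentially as $r \to \pm\infty$. Then $W(\lambda) \ne 0$, since otherwise $u_+e^{im\theta}$ would be an eigenfunction of $\Delta_g$ with the nonreal eigenvalue $\lambda^2$. By variation of parameters, the kernel of the resolvent on the $m$th mode, with respect to $f(r')dr'$, is
\[
u_-(\min\{r,r'\})\,u_+(\max\{r,r'\})/W(\lambda).
\]
This formula continues it meromorphically to $\re \lambda>0$. Neither $u_-$ nor $u_+$ vanishes on an interval, so each zero of $W$ is a pole. A pole of this Fourier coefficient of the kernel of $(\Delta_g - \lambda^2)^{-1}$ is a pole of the kernel itself.
\end{proof}

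\begin{prop}\label{p:main}
Let $B = 2/(ez)$, and let $t_k>0$ solve $t_k \log (Bt_k) = \pi k$. For $k$ large, $W$ has distinct zeros
\[
\lambda_k = bt_k - \frac{ibj}{2} + O\left(\frac 1 {\log k}\right).
\]
\end{prop}

From now on $\lambda$ is large and lies in a sector $|\arg \lambda| \le \pi/2 - \varepsilon$, with $\varepsilon>0$ fixed but arbitrary. Error terms which are functions of $\lambda$ are holomorphic, and their bounds are uniform in the sector. We choose the root
\begin{equation}\label{e:nu}
b\nu = \sigma\left(1 + \frac{b^2}{4\sigma^2}\right)^{1/2} = \sigma + \frac{b^2}{8\sigma} + O(\lambda^{-3}).
\end{equation}
Then $\lambda \mapsto \nu$ is biholomorphic near infinity, and $|\im \nu|$ is comparable to $|\lambda|$ in the sector. Our first task is to derive \eqref{e:idea}.

\begin{lem}\label{l:main}
The equation $W(\lambda)=0$ is equivalent to
\begin{equation}\label{e:shift}
K_{\nu+j}(z) = \big(c_j + O(\lambda^{-1})\big)K_\nu(z), \qquad \text{where} \quad c_1 = \frac{a+b}{2m}, \quad c_2 = \frac{b^2}{2m^2}.
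\end{equation}
In both cases $c_j \ne 0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:main}]
On the cone, \eqref{e:large} and \eqref{e:logder} with $x = \sigma/|a|$ give $u_-(0) \ne 0$ and
\[
\frac{u_-'(0)}{u_-(0)} = -\sigma\frac{K_\mu'(x)}{K_\mu(x)} = \sigma - \frac a2 + \frac{4m^2 - a^2}{8\sigma} + O(\lambda^{-2}).
\]
On the cusp, the first recurrence in \eqref{e:rec} gives the exact formulas
\[
u_+(0) = K_\nu(z), \qquad u_+'(0) = (b/2 + b\nu)K_\nu(z) - mK_{\nu+1}(z).
\]
Therefore $W(\lambda) = 0$ if and only if $mK_{\nu+1}(z) = AK_\nu(z)$, where, by \eqref{e:nu},
\[
A = \frac b2 + b\nu - \frac{u_-'(0)}{u_-(0)} = \frac{a+b}{2} + \frac{a^2+b^2-4m^2}{8\sigma} + O(\lambda^{-2}).
\]
If $a+b \ne 0$, this is \eqref{e:shift}. If $a+b=0$, the second recurrence in \eqref{e:rec} turns it into the equivalent equation $K_{\nu+2}(z) = cK_\nu(z)$, with
\[
c = 1 + \frac{2b(\nu+1)}{m^2}A = 1 + \frac{2\sigma}{m^2}\cdot\frac{b^2-2m^2}{4\sigma} + O(\lambda^{-1}) = \frac{b^2}{2m^2} + O(\lambda^{-1}). \qedhere
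\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Put $G(w) = (z/2)^{-w}\Gamma(w)$. By the power series \eqref{e:series},
\[
2K_w(z) = G(w)\big(1 + O(\lambda^{-1})\big) + G(-w)\big(1+O(\lambda^{-1})\big), \qquad w = \nu,\ \nu+j.
\]
Since $G(w+1) = (2w/z)G(w)$, the ratios $G(\nu)/G(\nu+j)$ and $G(-\nu-j)/G(-\nu)$ are $O(\lambda^{-1})$. So two of the four terms in \eqref{e:shift} are absorbed by the other two, leaving
\begin{equation}\label{e:gamma}
G(\nu+j) = c_j\, G(-\nu)\big(1+O(\lambda^{-1})\big).
\end{equation}

To make this symmetric we use the variable $\tau$ given by
\begin{equation}\label{e:tau}
\nu = -\frac j2 - i\tau, \qquad \text{so that} \qquad \lambda = b\tau - \frac{ibj}{2} + O(\tau^{-1}).
\end{equation}
Apply Stirling's formula \eqref{e:stirling} with $h = j/2$ and $w = \pm i\tau$, so that $\log w = \log \tau \pm i\pi/2$. The factors common to the two signs cancel, and
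\[
\frac{G(-\nu)}{G(\nu+j)} = \frac{G(j/2+i\tau)}{G(j/2-i\tau)} = i^{j-1}e^{2i\tau\log(B\tau)}\big(1+O(\tau^{-1})\big).
\]
As $c_j \ne 0$, we may fix $\gamma \in \mathbb C$ with $e^{-2i\gamma} = i^{j-1}c_j$. Then \eqref{e:gamma} says that
\begin{equation}\label{e:quant}
F(\tau) \in \pi\mathbb Z, \qquad \text{where} \quad F(\tau) = \tau\log(B\tau) - \gamma + O(\tau^{-1})
\end{equation}
is holomorphic.

It remains to solve $F(\tau) = \pi k$. Let $L_k = \log(Bt_k)$, so that $t_kL_k = \pi k$. Taking logarithms gives $L_k + \log L_k = \log(\pi Bk)$, whence
\begin{equation}\label{e:tk}
L_k = \log k + O(\log\log k), \qquad t_k = \frac{\pi k}{\log k}\left(1 + O\left(\frac{\log\log k}{\log k}\right)\right).
\end{equation}
For $\tau = t_k + \zeta/L_k$ with $|\zeta - \gamma| \le 1$ we have $\log(B\tau) = L_k + O(1/k)$, and so
\begin{equation}\label{e:linear}
F(t_k + \zeta/L_k) - \pi k = \zeta - \gamma + O(1/\log k).
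\end{equation}
When $k$ is large, Rouch\'e's theorem gives a zero $\zeta_k$ of the left side with $|\zeta_k - \gamma|<1$. The points $\tau_k = t_k + \zeta_k/L_k$ are distinct, because $F(\tau_k) = \pi k$. By \eqref{e:tau}, the corresponding $\lambda_k$ have the stated form.
\end{proof}

The Theorem follows from Lemma \ref{l:poles}, Proposition \ref{p:main}, and \eqref{e:tk}.

\section{Resonances of a fixed Fourier mode}\label{s:3}

Equation \eqref{e:quant} contains a little more information than we have used.

\begin{prop}\label{p:more}
The zeros found in Proposition \ref{p:main} satisfy
\[
\im \lambda_k = -\frac{bj}{2} + \frac{b\log|c_j|}{2\log k} + O\left(\frac{\log\log k}{(\log k)^2}\right).
\]
For any $\varepsilon>0$, they include every sufficiently large zero of $W$ with $|\arg\lambda| \le \pi/2 - \varepsilon$.
\end{prop}

In particular, the error term for $\im \lambda_k$ in \eqref{e:main} is sharp for these sequences when $|c_j| \ne 1$, which excludes at most one value of $m$.

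\begin{proof}
By \eqref{e:linear}, $\zeta_k = \gamma + O(1/\log k)$. Since $\im \gamma = \frac12\log|c_j|$, the first claim follows from \eqref{e:tau} and \eqref{e:tk}.

For the second, let $\tau$ correspond to a large zero in the sector, so that $F(\tau) = \pi k$ for some $k \in \mathbb Z$. Taking imaginary parts gives
\[
\im\tau\,\log|B\tau| + \re\tau\,\arg\tau = O(1).
\]
As observed in \cite{dkk}, the terms on the left cannot have opposite signs, so $\im \tau = O(1/\log|\tau|)$. It follows that $k$ is large and positive, and that $\tau$ and $\tau_k$ both lie in a half strip $\{\re \tau>T,\ |\im\tau|<1\}$ with $T$ large. There, by Cauchy's estimate, $\re F' = \log|B\tau| + O(1) > 0$. A holomorphic function whose derivative has positive real part on a convex set is injective, so $\tau = \tau_k$.
\end{proof}

\appendix
\section{Standard formulas for Bessel and Gamma functions}\label{s:app}

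These are all the facts about special functions used above. Powers and logarithms take their principal values, and $\delta>0$ is arbitrary.

The function $K_w(x)$ is holomorphic in $|\arg x|<\pi$, is even and entire in $w$, and satisfies \cite[10.25.1, 10.27.3, 10.29.1, 10.29.2]{dlmf}
\begin{gather}
x^2K_w'' + xK_w' = (x^2+w^2)K_w, \label{e:ode}\\
xK_w' = wK_w - xK_{w+1}, \qquad K_{w+2} = K_w + \frac{2(w+1)}{x}K_{w+1}. \label{e:rec}
\end{gather}

For fixed $w$, as $x \to \infty$ with $|\arg x| \le \pi - \delta$, we have \cite[10.40.2]{dlmf}
\begin{equation}\label{e:large}
K_w(x) = \Big(\frac{\pi}{2x}\Big)^{1/2}e^{-x}\left(1 + \frac{4w^2-1}{8x} + O(x^{-2})\right).
\end{equation}
By Cauchy's estimate the remainder has derivative $O(x^{-3})$, and hence
\begin{equation}\label{e:logder}
-\frac{K_w'(x)}{K_w(x)} = 1 + \frac1{2x} + \frac{4w^2-1}{8x^2} + O(x^{-3}).
\end{equation}

For fixed $z>0$ and $w \notin \mathbb Z$, the definition of $K_w$ by power series \cite[10.25.2, 10.27.4]{dlmf}, combined with $\Gamma(w)\Gamma(1-w) = \pi/\sin\pi w$, reads
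\begin{equation}\label{e:series}
\begin{gathered}
2K_w(z) = (z/2)^{-w}\Gamma(w)S(-w) + (z/2)^{w}\Gamma(-w)S(w), \\
S(w) = 1 + \sum_{n=1}^\infty\frac{(z/2)^{2n}}{n!\,(w+1)\cdots(w+n)} = 1 + O\big(|\im w|^{-1}\big).
\end{gathered}
\end{equation}
The last estimate holds for $|\im w| \ge 1$, because $|w+n| \ge |\im w|$ for every $n$.

Finally, for fixed $h$, as $w \to \infty$ with $|\arg w| \le \pi - \delta$, Stirling's formula \cite[5.11.8]{dlmf} states that
\begin{equation}\label{e:stirling}
\Gamma(w+h) = \sqrt{2\pi}\,w^{w+h-1/2}e^{-w}\big(1+O(w^{-1})\big).
\end{equation}

\end{document}
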